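\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\scan}{\mathsf{scan}}
\newcommand{\rl}[1]{\textsc{#1}}

\title{Finite-State Satisfiability of Depth-One HyperLTL\\
with One Universal Quantifier Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is undecidable whether a HyperLTL sentence
$\forall x\exists y.\,\psi$ is satisfied by some finite Kripke structure, even
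if $\psi$ is a Boolean combination of formulas $\F\beta$ with propositional
$\beta$. Such a formula sees only which pairs of letters occur in $x$ and $y$,
and not their order. Satisfiability of these sentences is known to be decidable
over arbitrary sets of traces and over finite sets of traces. The case of
finite-state systems was open. We give a reduction from periodic tiling in
which the order of positions is recovered from the pumping properties of the
unknown system. It follows that, already at temporal depth one, finite-state
satisfiability is decidable for the quantifier prefixes in
$\exists^*\forall^*$ and $\Sigma^0_1$-complete for all others.
\end{abstract}

\section{Introduction}

Hyperproperties~\cite{CS10} are requirements that relate several executions of
a system, such as noninterference and other information-flow policies. The
standard logic for them is HyperLTL~\cite{CFKMRS14}, which adds quantification
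over traces to Linear Temporal Logic (LTL). One can decide whether a given
finite Kripke structure satisfies a HyperLTL sentence~\cite{CFKMRS14,FRS15}.
Satisfiability is much harder. It is decidable for the quantifier prefixes in
$\exists^*\forall^*$, but undecidable once existential quantifiers may follow
a universal one~\cite{FH16}.

Some of this alternation can be recovered by forbidding nested temporal
operators. Mascle and Zimmermann~\cite{MZ20} showed that satisfiability is
decidable for $\exists^*\forall\exists^*$ sentences of temporal depth one that
use the operators $\F$ (eventually) and $\G$ (always). A model in this sense
is an arbitrary set of traces. For a specification, however, one would like to
know whether some \emph{finite-state system} meets it. The recent study of
depth-one HyperLTL in~\cite{Depth26} decides, for one universal quantifier,
whether there is a model with finitely many traces. It also decides
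finite-state satisfiability for sentences $\forall x\exists y.\,\psi$ in which
$\psi$ combines one invariant $\G\alpha$ with tests $\F\beta$ that all occur
positively. It leaves finite-state satisfiability with one universal
quantifier open, even for the prefix $\forall x\exists y$
\cite[Section~8.3]{Depth26}.

We settle this question: the problem is undecidable for the prefix
$\forall x\exists y$, and the only temporal operators needed are unnested $\F$
and $\G$ (Theorem~\ref{thm:main}).

The difficulty is that such a body is very weak. Its truth is unchanged if we
permute or duplicate the positions of $x$ and $y$ simultaneously. It cannot
refer to the next position, compare two positions, or require that a
proposition holds only once. There is thus no direct way to write a row of a
tiling on a trace, or to read it back.

Our reduction obtains these operations from the model instead. Suppose that,
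in every trace of a system with $N$ states, a proposition $A$ occurs if and
only if a proposition $A^\circ$ occurs. Then their first occurrences are at
most $N$ positions apart, as we could otherwise stay forever in a loop between
them. This gives \emph{pointers} that move to the right at bounded speed
(Section~\ref{sec:pointers}). We use them to simulate a machine that
repeatedly reads a row of tiles and writes the next one
(Section~\ref{sec:sentence}). A model can deviate from the simulation in two
ways. It can write tiles far ahead of the writing pointer and so mix up their
order. We remove such tiles by redirecting the trace into a cycle on which
unwritten positions have minimal density (Section~\ref{sec:clean}). It can
also insert tiles into a row. We bound the length of all rows in terms of $N$,
so that insertions eventually stop (Section~\ref{sec:rounds}).

The result completes the classification of finite-state satisfiability by
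quantifier prefix at temporal depth one. It also shows that the size of a
smallest model has no computable bound. Both conclusions depend on systems
having no fairness constraints: with a B\"uchi condition on the system, the
problem for our sentences is decidable (Section~\ref{sec:consequences}).

\medskip
\noindent\textbf{Related work.}
The undecidability proof of Finkbeiner and Hahn~\cite{FH16} encodes Post's
correspondence problem and uses nested temporal operators to shift traces.
Unrestricted HyperLTL satisfiability is $\Sigma^1_1$-complete~\cite{FKTZ21},
and a satisfiable sentence need not have an $\omega$-regular
model~\cite{FZ17}. Restrictions on temporal depth and on the size of models
are studied in~\cite{MZ20,Depth26}, and combinations of simple hyperproperties
with LTL specifications in~\cite{BCFHK22}. The last step of our proof uses the
fact that a faulty machine confined to bounded space eventually stops making
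errors. This idea is familiar from lossy counter machines~\cite{Mayr03}.

\section{Preliminaries}

Let $\AP$ be a finite set of propositions. A \emph{trace} is an infinite word
$x=x[0]x[1]\cdots$ over the alphabet $2^{\AP}$. For $A\in\AP$, we write
$A(x)=\{p\in\mathbb N\mid A\in x[p]\}$. All intervals are intervals of natural
numbers. A \emph{subword} of a word is obtained by deleting any of its
letters.

A HyperLTL sentence has the form $Q_1x_1\cdots Q_kx_k.\,\psi$, where
$Q_i\in\{\forall,\exists\}$ and the \emph{body} $\psi$ is an LTL formula over
the atoms $A_{x_i}$ with $A\in\AP$. The atom $A_x$ holds at position $p$ if
$p\in A(x)$. A \emph{model} is a nonempty set of traces such that the sentence
is true when the quantifiers range over this set.

An \emph{FG-sentence} is a sentence whose body is a Boolean combination of
formulas $\F\beta$, where $\beta$ is a Boolean combination of atoms. The
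formula $\F\beta$ says that $\beta$ holds at some position, and $\G\beta$
abbreviates $\neg\F\neg\beta$. Such a body can express emptiness, inclusion
and equality for Boolean combinations of the sets $A(x)$. For example,
$A(x)\subseteq B(y)$ is expressed by $\G(A_x\rightarrow B_y)$. We write all
bodies in this set notation. For a sentence $\forall x\exists y.\,\psi$ and a
fixed set of traces, a \emph{witness} of $x$ is a trace $y$ from this set such
that $(x,y)$ satisfies $\psi$.

A \emph{Kripke structure} $\K$ is a finite directed graph in which every state
has a successor and a label in $2^{\AP}$, together with a nonempty set of
initial states. A \emph{path} is an infinite walk from an initial state, and
its trace is its sequence of labels. We write $\Tr(\K)$ for the set of these
traces, and say that $\K$ satisfies a sentence if $\Tr(\K)$ is a model of it.
\emph{Finite-state satisfiability} asks whether some Kripke structure
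satisfies a given sentence.

If a path $\pi$ has $\pi[i]=\pi[j]$ with $i<j$, then
$\pi[0]\cdots\pi[i-1]\,(\pi[i]\cdots\pi[j-1])^\omega$ is a path as well. We
say that it is obtained by \emph{looping between $i$ and $j$}. Its trace
contains exactly the propositions that the trace of $\pi$ contains before
position $j$.

We reduce from the following form of the periodic tiling problem. A
\emph{tiling system} is a tuple $\D=(\Gamma,H,V,I,L)$ with a finite set
$\Gamma$ of tiles, relations $H,V\subseteq\Gamma^2$ such that $H$ is
\emph{irreflexive}, and sets $I,L\subseteq\Gamma$. A \emph{row} is a nonempty
word $\delta_1\cdots\delta_n$ with $\delta_1\in I$, $\delta_n\in L$, and
$(\delta_i,\delta_{i+1})\in H$ for all $i<n$. For words
$u=\gamma_1\cdots\gamma_n$ and $v=\delta_1\cdots\delta_n$ of the same length,
we write $u\rhd v$ if $v$ is a row and $(\gamma_i,\delta_i)\in V$ for all $i$.
A \emph{solution} of $\D$ is a cycle
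$u_0\rhd u_1\rhd\cdots\rhd u_m=u_0$ with $m\geq1$.

\begin{lemma}\label{lem:tiling}
It is $\Sigma^0_1$-hard to decide whether a tiling system has a solution.
\end{lemma}

This is a reformulation of a theorem of Gurevich and Koryakov~\cite{GK72}; see
Appendix~\ref{app:tiling}.

\section{From Tilings to FG-Sentences}

In this section, we construct from a tiling system $\D$ an FG-sentence
$\varphi_\D=\forall x\exists y.\,\psi$ that is finite-state satisfiable if and
only if $\D$ has a solution. We introduce pointers
(Section~\ref{sec:pointers}) and define the sentence
(Section~\ref{sec:sentence}). The remaining subsections extract a solution
from an arbitrary Kripke structure that satisfies it.

\subsection{Pointers}\label{sec:pointers}

Let $A$ and $A^\circ$ be propositions. We call $A$ a \emph{pointer} of $\K$
if, for every $x\in\Tr(\K)$, the sets $A(x)$ and $A^\circ(x)$ are both empty
or both nonempty. We say that $A$ \emph{stays} from $x$ to $y$ if $A(x)=A(y)$,
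and that $A$ \emph{advances} from $x$ to $y$ if
\[
  A(x)=A(y)\cup A^\circ(y)\quad\text{and}\quad A(y)\cap A^\circ(y)=\emptyset .
\]
The intended case is $A(x)=[a,\infty)$, $A^\circ(y)=\{a\}$ and
$A(y)=[a+1,\infty)$. A sentence cannot enforce this shape, but the minima of
these sets behave in approximately the same way.

\begin{lemma}\label{lem:pointer}
Let $A$ be a pointer of a Kripke structure $\K$ with $N$ states, and let
$x,y\in\Tr(\K)$. If $A(x)\neq\emptyset$ and $A$ advances from $x$ to $y$, then
$A(y)$ and $A^\circ(y)$ are nonempty, and both of their minima lie in
$[\min A(x),\,\min A(x)+N]$.
\end{lemma}

\begin{proof}
One of the two sets is nonempty, so both are. Let $a<b$ be their minima. Then
$a=\min A(x)$. If $b>a+N$, then a path with trace $y$ repeats a state at
positions $i<j$ in $[a,a+N]$. Looping between $i$ and $j$ gives a trace that
contains exactly one of $A$ and $A^\circ$, a contradiction.
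\end{proof}

We call $\min A^\circ(y)$ the \emph{mark} of the advance. It belongs to $A(x)$
but not to $A(y)$. Hence the marks are pairwise distinct along any sequence of
traces in which $A$ only stays or advances. As each mark is within $N$ of the
minimum of $A$, repeated advances force this minimum to grow.

\subsection{The sentence}\label{sec:sentence}

Fix a tiling system $\D=(\Gamma,H,V,I,L)$. We use three pointers, the
\emph{reader} $R$, the \emph{writer} $W$ and the \emph{timer} $T$, and a
further proposition $E$. Intuitively, $W$ is the unwritten part of the trace,
$E\setminus W$ holds the row that is being written, and $R\setminus E$ is the
unread part of the previous row. Each tile is written on many positions. To
enforce this, the writer has to keep advancing while the timer travels from
the beginning of the trace to $E$.

\begin{definition}\label{def:sentence}
The propositions are $R,R^\circ,W,W^\circ,T,T^\circ,E$, a proposition
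$P_\alpha$ for each $\alpha\in\Gamma$, and a proposition $M_\sigma$ for each
$\sigma\in\Gamma^2\cup\{\scan\}$. Let $M(x)=\bigcup_\sigma M_\sigma(x)$. The
body of $\varphi_\D=\forall x\exists y.\,\psi$ is the conjunction of the
invariants and rules below. The invariants are:
\begin{itemize}
\item[I1.] $M_\sigma(x)\neq\emptyset$ for exactly one $\sigma$, which we call
  the \emph{mode} of $x$.
\item[I2.] The sets $P_\alpha(x)$ are pairwise disjoint.
\item[I3.] $W(x)\subseteq E(x)\subseteq R(x)\cap T(x)$.
\item[I4.] For $A\in\{R,W,T\}$, we have $A(x)=\emptyset$ iff
  $A^\circ(x)=\emptyset$.
\end{itemize}
A trace $x$ is \emph{working} if its mode is in $\Gamma^2$ and
$W(x)\neq\emptyset$. It is \emph{cut} if its mode is in $\Gamma^2$,
$W(x)=\emptyset$ and $E(x)\neq\emptyset$. It is \emph{scanning} if its mode is
$\scan$ and $R(x)\neq\emptyset$. Otherwise it is \emph{idle}. The first three
rules are:
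\begin{description}
\item[\normalfont\rl{Start}.] If $x$ is idle, then $y$ is working.
\item[\normalfont\rl{Cut}.] If $x$ is cut, then $y$ is scanning and
  $R(y)\subseteq E(x)\cap P_\alpha(x)$ for some $\alpha\in\Gamma$.
\item[\normalfont\rl{Scan}.] If $x$ is scanning, then $y$ is scanning and $R$
  advances.
\end{description}
If $x$ is working with mode $(\gamma,\delta)$, then $y$ is working with some
mode $(\gamma',\delta')$, we have
\begin{equation}\label{eq:frozen}
  P_\alpha(y)\setminus W(x)=P_\alpha(x)\setminus W(x)
  \qquad\text{for all }\alpha\in\Gamma,
\end{equation}
and the following rules hold.
\begin{description}
\item[\normalfont\rl{Write}.] If $T(x)\neq E(x)$, then $T$ and $W$ advance,
  $R$ and $E$ stay, $W^\circ(y)\subseteq P_\delta(y)$, and
  $(\gamma',\delta')=(\gamma,\delta)$.
\item[\normalfont\rl{Read}.] If $T(x)=E(x)\neq R(x)$, then $R$ advances,
  $R^\circ(y)\subseteq P_{\gamma'}(y)$, $E$ and $W$ stay, and either
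  \begin{itemize}
  \item[(a)] $(\gamma',\delta')=(\gamma,\delta)$ and $T$ stays, or
  \item[(b)] $(\delta,\delta')\in H$, $(\gamma',\delta')\in V$ and
    $M(y)\subseteq T(y)$.
  \end{itemize}
\item[\normalfont\rl{Turn}.] If $T(x)=E(x)=R(x)$, then $R$ advances,
  $R^\circ(y)\subseteq P_{\gamma'}(y)$, $E(y)=W(y)=W(x)$, $\delta\in L$,
  $\delta'\in I$, $(\gamma',\delta')\in V$ and $M(y)\subseteq T(y)$.
\end{description}
\end{definition}

All conditions are Boolean combinations of emptiness tests, so $\varphi_\D$ is
an FG-sentence. It can be computed from $\D$ in polynomial time.

The mode $(\gamma,\delta)$ means that $\gamma$ is being read and that $\delta$
is the tile placed above it. The condition $M(y)\subseteq T(y)$ resets the
timer. The rule \rl{Turn} makes the row just written the one to be read. The
rules \rl{Cut} and \rl{Scan} deal with traces that loop forever inside the row
that is being written. They allow a loop within one tile, but will exclude a
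loop over several tiles.

\begin{lemma}\label{lem:complete}
If $\D$ has a solution, then $\varphi_\D$ is satisfied by a Kripke structure
with a single initial state.
\end{lemma}

For the proof, we take all traces that have the intended shape and spell two
consecutive rows of the solution, with each tile repeated arbitrarily often.
Together with the scanning traces of the intended shape, they form an
$\omega$-regular set. Its additional limit points are idle, or are cut and end
in a constant tile, so they have witnesses too. The details are in
Appendix~\ref{app:complete}.

For the converse, we fix, for the rest of this section, a Kripke structure
$\K$ with $N$ states that satisfies $\varphi_\D$. All traces are now traces of
$\K$. They all satisfy I1--I4, so $R$, $W$ and $T$ are pointers. We write
$r(x),w(x),t(x),e(x)$ for the minima of $R(x),W(x),T(x),E(x)$, where these
exist. For a working trace they all exist, and I3 gives
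\[
  r(x),\,t(x)\;\leq\; e(x)\;\leq\; w(x).
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Every trace $x$ has $\min M(x)\leq N$.
\item If $x$ is scanning, then $R(x)$ meets $[p,p+N)$ for every $p\geq r(x)$.
\item There is a working trace.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, looping between two positions in $[0,N]$ gives a trace that
violates I1.

(2) Let $x_0=x$, and let $x_{k+1}$ be a witness of $x_k$. By \rl{Scan}, the
reader advances in every step. The marks are distinct, and the $k$-th is at
most $r(x_k)+N$, so $r(x_k)$ tends to infinity. The numbers $r(x_k)$ belong to
$R(x)$ and grow by at most $N$ in each step, which proves the claim.

(3) By \rl{Start}, it suffices to find a trace that is working or idle. If
some trace is cut or scanning, then \rl{Cut} and the proof of (2) give a
scanning trace $z$ with $r(z)>2N$. Loop a path of $z$ between two positions in
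$[N,2N]$. By (1), the resulting trace has mode $\scan$. It does not contain
$R$, so it is idle.
\end{proof}

\subsection{Plays}\label{sec:plays}

We now follow witnesses from a working trace. Every trace of $\K$ has a
witness, so we may replace the current trace by another one before continuing.
We will do this whenever a new tile is begun. We call a step \emph{opening} if
it uses \rl{Read}(b) or \rl{Turn}.

\begin{definition}\label{def:play}
A \emph{play} is an infinite sequence $x_0,x_1,\ldots$ of working traces,
together with a witness $y_k$ of each $x_k$, such that
\begin{itemize}
\item if the step from $x_k$ to $y_k$ is not opening, then $x_{k+1}=y_k$, and
\item if it is opening, then $x_{k+1}$ agrees with $y_k$ on $[0,w(y_k)+N]$.
\end{itemize}
\end{definition}

In both cases, $x_{k+1}$ and $y_k$ have the same values of $r,w,t,e$, and the
same mode by Lemma~\ref{lem:basic}(1). The sets $R$, $E$ and $W$ can only
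shrink from $x_k$ to $y_k$. Hence $r$, $e$ and $w$ are nondecreasing along a
play. Moreover, $e$ changes only in \rl{Turn} steps.

\begin{lemma}\label{lem:play}
Every play has the following properties.
\begin{enumerate}
\item Let $p\leq w(x_k)+N$. If $p\notin R(x_k)$, then $p\notin R(x_j)$ for all
  $j\geq k$. Whether $p$ belongs to $E$ does not change from $x_k$ until the
  next \rl{Turn} step.
\item Let $p<w(x_k)$ and $p\in P_\alpha(x_k)$. Then $p\in P_\alpha(x_j)$ and
  $p\in P_\alpha(y_j)$ for all $j\geq k$.
\item The values $e(x_k)$ tend to infinity. In particular, there are
  infinitely many \rl{Turn} steps.
\end{enumerate}
\end{lemma}

\begin{proof}
As $w$ is nondecreasing, no replacement of $y_j$ by $x_{j+1}$ with $j\geq k$
affects a position $p\leq w(x_k)+N$. So (1) follows from the rules, and (2)
follows from \eqref{eq:frozen}.

For (3), consider a sequence of consecutive \rl{Write} steps. In it, $e$ is
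constant, and the marks of the timer are distinct and at most $e+N$. The
sequence is therefore finite, and so the reader advances infinitely often. If
it advances in step $k$, its mark is at most $r(x_k)+N\leq w(y_k)+N$. The mark
is thus not in $R(x_{k+1})$, and by (1) it never returns to $R$. Hence the
marks of the reader are pairwise distinct. It follows that $r(x_k)$ tends to
infinity, and so does $e(x_k)\geq r(x_k)$.
\end{proof}

We split the sequence $x_0,x_1,\ldots$ at the \rl{Turn} steps and discard the
initial segment. The remaining segments are the \emph{rounds}. We split each
round at its \rl{Read}(b) steps into \emph{blocks}. Within a block, the mode
is constant and no replacement takes place.

Suppose that a round has $n$ blocks, with modes
$(\gamma_1,\delta_1),\ldots,(\gamma_n,\delta_n)$. We say that it \emph{reads}
$u=\gamma_1\cdots\gamma_n$ and \emph{writes} $v=\delta_1\cdots\delta_n$. The
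rules \rl{Read}(b) and \rl{Turn} give
\begin{equation}\label{eq:step}
  u\rhd v .
\end{equation}
Let $e$ be the common value of $e(x)$ in the round. Let $w_i$ be the value of
$w$ at the first trace of block $i$, and $w_{n+1}$ its value at the last trace
of the round. Opening steps do not change $w$, so $w_{i+1}$ is also the value
at the last trace of block $i$. By \rl{Turn}, we have $w_1=e$, and $w_{n+1}$
is the value of $e$ in the next round.

We call the round \emph{late} if $e\geq N(5N+2)$. By Lemma~\ref{lem:play}(3),
all but finitely many rounds are late.

\begin{lemma}\label{lem:long}
In a late round, $w_{i+1}-w_i\geq4N$ for all $1\leq i\leq n$.
\end{lemma}

\begin{proof}
At the first trace of block $i$ we have $t\leq N$, by the condition
$M(y)\subseteq T(y)$ and Lemma~\ref{lem:basic}(1). At its last trace we have
$t=e$, because the next step is opening. In between, $t$ changes only in
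\rl{Write} steps, and by at most $N$ in each. The block therefore contains at
least $e/N-1\geq5N+1$ \rl{Write} steps. The marks of the writer in these steps
are distinct and lie in $[w_i,w_{i+1}+N]$. Hence
$w_{i+1}-w_i+N+1\geq5N+1$.
\end{proof}

\subsection{Clean plays}\label{sec:clean}

Long blocks alone do not separate the tiles of a row. A \rl{Write} step may
remove positions from $W$ that lie far beyond $w$, even infinitely many. Its
tile then appears in the regions that are meant for later tiles. We call a
working trace $x$ \emph{clean} if
\[
  E(x)\setminus W(x)\subseteq[0,\,w(x)+2N).
\]
The next lemma is the central step of the proof. Informally, writing on a
positive fraction of the tail lowers the density of $W$, which is impossible
once this density is the least that $\K$ permits. Anything written more
sparsely can be removed by a replacement.

\begin{lemma}\label{lem:clean}
There is a play in which every block begins with a clean trace.
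\end{lemma}

\begin{proof}
Let $\pi$ be a path whose trace $x$ is working, and let $Z$ be a simple cycle
of $\K$ that is reachable from the state $\pi[w(x)+N]$. Follow $\pi$ up to
position $w(x)+N$, take a shortest walk to $Z$, and go around $Z$ forever. We
call the trace of this path the \emph{splice} of $\pi$ and $Z$. It agrees with
$x$ on $[0,w(x)+N]$, and is therefore working. From position $w(x)+2N$ on, the
path lies on $Z$.

Call a simple cycle \emph{admissible} if it arises in this way for some $\pi$.
Admissible cycles exist by Lemma~\ref{lem:basic}(3). The \emph{$A$-density} of
a simple cycle is the fraction of its states whose label contains $A$. Let
$\mu$ be the least $W$-density of an admissible cycle. For
$X\subseteq\mathbb N$, let
$\overline d(X)=\limsup_{p\to\infty}|X\cap[0,p)|/p$.

\smallskip
\emph{Claim.} Let $y$ be working, with $\overline d(E(y))\leq\mu$. Then there
is a clean trace $x$ that agrees with $y$ on $[0,w(y)+N]$ and has
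$\overline d(E(x))=\mu$.

\smallskip
Let $\pi$ be a path with trace $y$, and consider the simple cycles all of
whose states are visited by $\pi$ after position $w(y)+N$. Suppose that they
all have $E$-density greater than $\mu$. As there are finitely many of them,
their $E$-densities are at least $\mu+\varepsilon$ for some $\varepsilon>0$.
Every finite walk decomposes into simple cycles and at most $N$ remaining
states. This gives $\overline d(E(y))\geq\mu+\varepsilon$, a contradiction.

So one of these cycles, say $Z$, has $E$-density at most $\mu$. It is
admissible, so its $W$-density is at least $\mu$. By I3 for $y$, every state
of $Z$ labelled with $W$ is labelled with $E$. Both densities are therefore
$\mu$, and $E$ and $W$ label the same states of $Z$. The splice of $\pi$ and
$Z$ proves the claim.

\smallskip
We now build the play. Let $x_0$ be a splice with a cycle of $W$-density
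$\mu$, so that $\overline d(W(x_0))=\mu$. Follow arbitrary witnesses, without
replacements, up to the first \rl{Turn} step, which exists by
Lemma~\ref{lem:play}(3). The witness $y$ in this step has
$E(y)\subseteq W(x_0)$, and hence $\overline d(E(y))\leq\mu$. In this step and
in every later opening step, we replace the witness by the clean trace given
by the claim. The claim remains applicable, because $E$ can only shrink from a
working trace to its witness.
\end{proof}

\subsection{Faithful and bounded rounds}\label{sec:rounds}

Fix a play as in Lemma~\ref{lem:clean}, and a late round that writes
$\delta_1\cdots\delta_n$. Let $z$ be the last trace of this round. The next
step is a \rl{Turn} step, so $R(z)=E(z)$. We define the \emph{windows}
\[
  J_i=[\,w_{i+1}-2N,\;w_{i+1})\qquad(1\leq i\leq n).
\]
By Lemma~\ref{lem:long}, we have $J_i\subseteq[w_i+2N,\,w_{i+1})$. We first
show that, within $E(z)$, each window carries only its own tile.

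\begin{lemma}\label{lem:window}
For all $1\leq i\leq n$, we have $E(z)\cap J_i\subseteq P_{\delta_i}(z)$.
\end{lemma}

\begin{proof}
Let $p\in E(z)\cap J_i$, and let $x$ and $x'$ be the first and the last trace
of block $i$. As $p<w_{i+1}=w(x')$, we have $p\notin W(x')$, and
Lemma~\ref{lem:play}(1) gives $p\in E(x')=E(x)$. Since $x$ is clean and
$p\geq w(x)+2N$, it follows that $p\in W(x)$. So $p$ leaves $W$ in a
\rl{Write} step of block $i$, and this step puts $p$ into $P_{\delta_i}$. It
stays there up to $x'$ by \eqref{eq:frozen}, and up to $z$ by
Lemma~\ref{lem:play}(2).
\end{proof}

The reader is too slow to jump over a window, so no tile is lost.

\begin{lemma}\label{lem:subword}
The word $\delta_1\cdots\delta_n$ is a subword of the word read by the next
round.
\end{lemma}

\begin{proof}
Consider the steps from $z$ to the last trace of the next round. During these
steps, $r$ grows from $r(z)=w_1$ to $w_{n+1}$, by at most $N$ at a time. For
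each $i$, it therefore takes a value in $[w_{i+1}-2N,\,w_{i+1}-N)$. This value
is less than $w_{n+1}$, so the reader advances from it in one of these steps,
say in step $k_i$. As $r$ is nondecreasing, we have $k_1<\cdots<k_n$.

Let $p$ be the mark of the advance in step $k_i$. By Lemma~\ref{lem:pointer},
$p\in J_i$. We have $p\in R(x_{k_i})$ and $p<w(z)$, so Lemma~\ref{lem:play}(1)
gives $p\in R(z)=E(z)$. By Lemmas~\ref{lem:window} and~\ref{lem:play}(2),
$p\in P_{\delta_i}(y_{k_i})$. On the other hand, \rl{Read} and \rl{Turn}
require $p\in P_{\gamma'}(y_{k_i})$, where $\gamma'$ is the first component of
the mode of $y_{k_i}$. By I2, $\gamma'=\delta_i$. The block that contains
$x_{k_i+1}$ thus reads $\delta_i$.

Since $H$ is irreflexive, $\delta_i\neq\delta_{i+1}$. The blocks found for $i$
and $i+1$ are therefore different, and they occur in this order.
\end{proof}

The next round may read additional tiles. We now use the rules \rl{Cut} and
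\rl{Scan} to limit how often this can happen.

\begin{lemma}\label{lem:bound}
We have $n\leq2N$.
\end{lemma}

\begin{proof}
Suppose that $n\geq2N+1$, and let $\pi$ be a path with trace $z$. Two of the
$N+1$ positions $w_1,w_3,\ldots,w_{2N+1}$ carry the same state, say $w_i$ and
$w_j$ with $i+2\leq j\leq n$. Let $z'$ be the trace obtained by looping
between them. We have $N<e(z)=w_1<w_j<w(z)$. So $z'$ has the same mode as $z$,
contains $E$, and does not contain $W$. That is, $z'$ is cut.

By \rl{Cut}, there are a scanning trace $y$ and a tile $\alpha$ with
$R(y)\subseteq E(z')\cap P_\alpha(z')$. The windows $J_i$ and $J_{i+1}$ lie in
$[w_i,w_j)$, so $z'$ contains infinitely many copies of both. By
Lemma~\ref{lem:basic}(2), $R(y)$ meets a copy of each. Hence
$E(z)\cap P_\alpha(z)$ meets both $J_i$ and $J_{i+1}$. Lemma~\ref{lem:window}
and I2 give $\delta_i=\alpha=\delta_{i+1}$, which contradicts the
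irreflexivity of $H$.
\end{proof}

\begin{theorem}\label{thm:reduction}
Let $\varphi_\D$ be as in Definition~\ref{def:sentence}. The following are
equivalent: (1) $\D$ has a solution; (2) some Kripke structure with a single
initial state satisfies $\varphi_\D$; (3) some Kripke structure satisfies
$\varphi_\D$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:complete} shows that (1) implies (2), and (2) clearly implies
(3). Assume (3), and take a play as in Lemma~\ref{lem:clean}. Let its $k$-th
late round read $u_k$ and write $v_k$. By \eqref{eq:step} and
Lemmas~\ref{lem:subword} and~\ref{lem:bound},
\[
  |v_k|\leq|u_{k+1}|=|v_{k+1}|\leq2N .
\]
The lengths are therefore eventually constant. From then on, $v_k$ is a
subword of $u_{k+1}$ of the same length, so $v_k=u_{k+1}\rhd v_{k+1}$. There
are only finitely many words of this length, so the sequence $(v_k)$ repeats a
word. The part between two occurrences is a solution of $\D$.
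\end{proof}

\section{Consequences and Complexity}\label{sec:consequences}

Finite-state satisfiability is in $\Sigma^0_1$, since we can enumerate all
Kripke structures and model check each of them~\cite{CFKMRS14,FRS15}. With
Lemma~\ref{lem:tiling} and Theorem~\ref{thm:reduction}, we obtain our main
result.

\begin{theorem}\label{thm:main}
Finite-state satisfiability is $\Sigma^0_1$-complete for FG-sentences of the
form $\forall x\exists y.\,\psi$. This holds whether or not Kripke structures
are required to have a single initial state.
\end{theorem}

\begin{corollary}\label{cor:prefix}
Fix a quantifier prefix. Finite-state satisfiability for sentences with this
prefix is decidable if the prefix is in $\exists^*\forall^*$, and
$\Sigma^0_1$-complete otherwise. This holds for FG-sentences, for all
sentences of temporal depth one, and for full HyperLTL.
\end{corollary}

\begin{proof}
A prefix outside $\exists^*\forall^*$ has a universal quantifier before an
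existential one. We use these two for $x$ and $y$ and leave the other
variables unused.

For $\exists^*\forall^*$, Finkbeiner and Hahn~\cite{FH16} construct an
equisatisfiable LTL formula, each model of which encodes a finite model of the
sentence on parallel tracks. A satisfiable LTL formula has an ultimately
periodic model, and a finite set of ultimately periodic traces is the trace
set of a Kripke structure. So finite-state satisfiability coincides with
satisfiability for these prefixes, and is decidable.
\end{proof}

\begin{corollary}
No computable function of the sentence bounds the size of a smallest Kripke
structure that satisfies a finite-state satisfiable FG-sentence
$\forall x\exists y.\,\psi$. The FG-sentences $\exists x\forall y.\,\psi$ that
hold in all Kripke structures are not recursively enumerable.
\end{corollary}

\begin{proof}
A computable bound would let us decide finite-state satisfiability by finitely
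many model checking calls. The second statement follows from
Theorem~\ref{thm:main} by negation.
\end{proof}

The proof of Lemma~\ref{lem:pointer} relies on every infinite walk from an
initial state being an execution. If systems may carry a B\"uchi fairness
condition, their trace sets are arbitrary $\omega$-regular sets, and the
problem becomes decidable. This follows from the abstraction by sets of
letters that underlies the decidability result of~\cite{MZ20}. We include the
short argument for comparison.

\begin{proposition}\label{prop:fair}
An FG-sentence $\forall x\exists y_1\cdots\exists y_k.\,\psi$ has an
$\omega$-regular model if and only if it has a model, and this is decidable.
\end{proposition}

\begin{proof}
The truth of $\psi$ depends only on the set of $(k+1)$-tuples of letters that
occur in $(x,y_1,\ldots,y_k)$. Call a nonempty family $\mathcal S$ of nonempty
sets of letters \emph{good} if, for each $S\in\mathcal S$, some set of tuples
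makes $\psi$ true, has first projection $S$, and has all other projections in
$\mathcal S$. The existence of a good family is decidable. Every model gives a
good family, namely the sets of letters of its traces.

Conversely, let $\mathcal S$ be good. Take all traces whose set of letters is
in $\mathcal S$ and in which each of these letters occurs infinitely often.
This set is $\omega$-regular. Given such a trace, we extend its letters to
tuples from the set provided by goodness, using each tuple infinitely often.
This yields witnesses in the same set.
\end{proof}

\section{Discussion}

For FG-sentences with prefix $\forall\exists$, one can decide the existence of
an arbitrary model~\cite{MZ20}, of an $\omega$-regular model
(Proposition~\ref{prop:fair}), and of a model with finitely many
traces~\cite{Depth26}. Theorem~\ref{thm:main} does not conflict with the last
result, because $\varphi_\D$ never has a finite model. Indeed, every sequence
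of witnesses eventually consists only of working traces or only of scanning
traces, and then $R$ or $W$ forms a decreasing sequence of sets that shrinks
strictly infinitely often.

The trace sets of Kripke structures are the nonempty sets that are both
$\omega$-regular and topologically closed. Our proof does not settle
satisfiability over closed sets that need not be regular. Compactness still
limits the speed of a pointer there, but the bound depends on its position,
and the replacements of Lemma~\ref{lem:clean} are no longer available.

\appendix

\section{Proof of Lemma~\ref{lem:tiling}}\label{app:tiling}

Given a finite set $\Delta$ and relations $H_0,V_0\subseteq\Delta^2$, the
periodic tiling problem asks whether there are $n,m\geq1$ and a map
$\tau:\mathbb Z_n\times\mathbb Z_m\to\Delta$ with
$(\tau(i,j),\tau(i+1,j))\in H_0$ and $(\tau(i,j),\tau(i,j+1))\in V_0$ for all
$i,j$. The halting problem reduces to it~\cite{GK72}; see also~\cite{BGG97}.

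We let each tile record the first tile of its row and the parity of its
column. Put $\Gamma=\Delta\times\Delta\times\{0,1\}$ and
\begin{align*}
H&=\{((a,f,b),(a',f,1-b))\mid (a,a')\in H_0\}, &
I&=\{(f,f,0)\mid f\in\Delta\},\\
V&=\{((a,f,b),(a',f',b'))\mid (a,a')\in V_0\}, &
L&=\{(a,f,b)\mid (a,f)\in H_0\}.
\end{align*}
The relation $H$ is irreflexive. Projection to the first component is a
bijection from the rows to the nonempty words over $\Delta$ that respect $H_0$
cyclically. Two rows are related by $\rhd$ exactly if their projections have
the same length and are related by $V_0$ in every column. So
$(\Gamma,H,V,I,L)$ has a solution if and only if $\tau$ exists.\qed

\section{Proof of Lemma~\ref{lem:complete}}\label{app:complete}

Let $u_0\rhd\cdots\rhd u_m=u_0$ be a solution with rows of length $n$. Indices
of rows are taken modulo $m$. For $A\in\{R,W,T\}$ and $a\geq2$, we say that
$A$ is \emph{at} $a$ in a trace $x$ if $A(x)=[a,\infty)$ and
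$A^\circ(x)=\{a-1\}$. The \emph{tile track} of a trace that satisfies I2 is
the word over $\Gamma\cup\{\Box\}$ that has $\alpha$ at the positions in
$P_\alpha(x)$ and $\Box$ elsewhere.

\paragraph{Standard traces.}
In a standard trace, the proposition of its mode holds exactly at position
$2$, and no other mode proposition occurs.

A \emph{standard scanning trace} has mode $\scan$, has $R$ at some $r\geq2$,
and contains no further propositions.

Let $0\leq k<m$ and $1\leq i\leq n$, and write $u_k=\gamma_1\cdots\gamma_n$
and $u_{k+1}=\delta_1\cdots\delta_n$. A \emph{standard working trace of type
$(k,i)$} has mode $(\gamma_i,\delta_i)$, has $R,W,T$ at some $r,w,t$, has
$E=[e,\infty)$ for some $e$, and satisfies I2. Its tile track has a
factorisation
\[
  \Box\Box\,s\;\gamma_1^{a_1}\cdots\gamma_n^{a_n}\;
  \delta_1^{b_1}\cdots\delta_i^{b_i}\;\Box^\omega,
  \qquad s\in\Gamma^*,
\]
such that
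\begin{itemize}
\item all exponents are positive, except that $b_i$ may be $0$ if $t<e$,
\item $e$ is the first position after the factor $\gamma_n^{a_n}$, and
  $w=e+b_1+\cdots+b_i$, and
\item position $r-1$ lies in the factor $\gamma_i^{a_i}$, and $2\leq t\leq e$.
\end{itemize}
Note that $e\geq3$ and $r\leq e$. All standard traces satisfy I1--I4 and begin
with the letter $\emptyset$. For the fixed solution, these conditions are
first-order definable over $(\mathbb N,<)$, so the set $X$ of standard traces
is $\omega$-regular.

\paragraph{The Kripke structure.}
Let $\overline X$ be the closure of $X$, that is, the set of traces each of
whose finite prefixes is a prefix of a trace in $X$. Take a nondeterministic
B\"uchi automaton for $X$ with one initial state $q_0$, and delete the states
from which no word is accepted. By K\"onig's lemma, $\overline X$ is the set
of words that have an infinite run in the remaining automaton.

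The states of $\K$ are the pairs $(q,a)$ such that $q$ has an outgoing
transition on the letter $a$. The state $(q,a)$ has label $a$, and it has an
edge to $(q',a')$ if $q'$ is an $a$-successor of $q$. The only initial state
is $(q_0,\emptyset)$. Then $\Tr(\K)=\overline X$. It remains to show that
every $x\in\overline X$ satisfies the invariants and has a witness.

\paragraph{Witnesses of standard traces.}
For a standard scanning trace, we increase $r$ by one. Now let $x$ be a
standard working trace of type $(k,i)$. In each case below, everything that is
not mentioned stays unchanged, and the mode of $y$ is given by its type.
\begin{itemize}
\item If $t<e$, we put $\delta_i$ at position $w$ and increase $t$ and $w$ by
  one. The result has type $(k,i)$ and satisfies \rl{Write}.
\item If $t=e$, $r<e$, and position $r$ lies in the factor $\gamma_i^{a_i}$,
  we increase $r$ by one. The result has type $(k,i)$ and satisfies
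  \rl{Read}(a).
\item If $t=e$, $r<e$, and position $r$ begins the factor
  $\gamma_{i+1}^{a_{i+1}}$, we increase $r$ by one and set $t=2$. As $b_i>0$,
  we obtain a trace of type $(k,i+1)$ with $b_{i+1}=0$. It satisfies
  \rl{Read}(b), because $u_k\rhd u_{k+1}$.
\item If $t=r=e$, then $i=n$ and all $b_j$ are positive. We increase $r$ by
  one, set $t=2$, and replace $e$ by $w$. Absorbing
  $\gamma_1^{a_1}\cdots\gamma_n^{a_n}$ into $s$, we obtain a trace of type
  $(k+1,1)$. It satisfies \rl{Turn}, because the old position $e$ carries
  $\delta_1$, the word $u_{k+1}$ is a row, and $u_{k+1}\rhd u_{k+2}$.
\end{itemize}
The tile track changes at most at position $w$, so \eqref{eq:frozen} holds in
all cases.

\paragraph{Witnesses of limit traces.}
Let $x\in\overline X\setminus X$ be the limit of a sequence of standard
traces. Passing to a subsequence, we may assume that they are all scanning or
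all working of the same type, and that each of their parameters $r,w,t,e$ is
constant or tends to infinity. If a pointer $A$ tends to infinity, then both
$A(x)$ and $A^\circ(x)$ are empty, so I4 holds for $x$. The mode is fixed at
position $2$, so I1 holds. The invariants I2 and I3 are conditions on single
letters, so they hold as well.

In the scanning case, $r$ tends to infinity because $x\notin X$. So $x$ is
idle, and any standard working trace is a witness.

In the working case, $w$ tends to infinity, because only finitely many
standard traces have a given value of $w$. If $e$ also tends to infinity, then
$x$ is again idle. Otherwise $x$ is cut, with $E(x)=[e,\infty)$. Every
position from $e$ on carries a tile, and this tile changes at most $n-1$
times. Hence $[r',\infty)\subseteq E(x)\cap P_\alpha(x)$ for some $r'\geq e$
and $\alpha\in\Gamma$. The standard scanning trace with $R$ at $r'$ is a
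witness of $x$.\qed

\end{document}
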